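\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sk}{\operatorname{s}}
\newcommand{\ck}{\operatorname{c}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Ring patterns with general intersection angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define ring patterns with general intersection angles on quad-graphs in the
plane, the sphere and the hyperbolic plane. Their radii are characterized by
the circle pattern equation in the plane, and by the Laplace-type Q4 equation
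with free parameters in the other two geometries. The centers of the rings form
a discrete harmonic map with positive weights. In nonpositive curvature we
find necessary and sufficient conditions for solving boundary value problems,
and we construct ring patterns on closed hyperbolic surfaces. We also show that
spherical ring patterns are not determined by their cone angles.
\end{abstract}

\maketitle

\section{Introduction}

Orthogonal ring patterns extend the square grid circle patterns of
Schramm~\cite{Sch}. Bobenko, Hoffmann and R\"orig \cite[Thm.~2.4]{BHR} proved
that in the plane they are characterized by the equation of orthogonal circle
patterns. Bobenko~\cite{B} developed the theory in the sphere and the
hyperbolic plane. There the equation is a special case of Q4, and in the
hyperbolic case the Dirichlet and Neumann problems are solved by a convex
functional. These patterns are Gauss maps of discrete cmc surfaces~\cite{BHS},
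and B\"ucking~\cite{Bu} proved that the hyperbolic ones approximate harmonic
maps. Xiong and Xu~\cite{XX} treated spherical patterns on cell decompositions
with even degrees and proved rigidity for a modified total geodesic curvature.
In all of this work the rings intersect orthogonally. Two generalizations are
proposed as problems in~\cite{B}: to arbitrary intersection angles, guided by
the general Q4 equation, and to arbitrary combinatorics, in particular
triangulations. We give one construction that covers both.

In Sect.~\ref{sec:patterns} we replace each touching point of an orthogonal
pattern by a pair of perpendicular lines that cut the adjacent rings at
prescribed angles. Neighboring pairs fit together by Ivory's lemma on confocal
conics. The main result, Theorem~\ref{thm:main}, characterizes the radii of
these patterns in all three geometries. The intersection angles have to add up
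to a multiple of $\pi$ around each ring; Remark~\ref{rem:forced} explains why.
Sect.~\ref{sec:relation} relates the patterns to circle patterns and to Q4.
In Sect.~\ref{sec:harmonic} we prove that the centers satisfy an exact discrete
harmonic map equation. Sect.~\ref{sec:variational} contains the existence and
uniqueness theory in the plane and the hyperbolic plane, including a discrete
counterpart of the construction of hyperbolic metrics from Hopf
differentials~\cite{W}. It ends with the sphere, where we answer negatively the
question of~\cite{XX} whether the cone angles determine a pattern. In the
sphere we prove local rigidity for patterns in a hemisphere, but we do not
obtain an existence criterion.

\section{Ring patterns on quad-graphs}
\label{sec:patterns}

For $\kappa=0,1,-1$ let $(\sk(t),\ck(t))$ be $(t,1)$, $(\sin t,\cos t)$ and
$(\sinh t,\cosh t)$, respectively. The plane of curvature $\kappa$ is
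\[
 M=\{X\in\R^3 : X_3^2+\kappa(X_1^2+X_2^2)=1\},
\]
with $X_3>0$ if $\kappa\le0$. For $\kappa\ne0$ the distance $d$ of two points
is given by $\ck(d)=X_3X_3'+\kappa(X_1X_1'+X_2X_2')$. In the coordinate
$z=(X_1+\ii X_2)/(1+X_3)$ the metric is $4|dz|^2/(1+\kappa|z|^2)^2$.

A \emph{ring} has a center, a signed inner radius $r$ and an outer radius
$R>|r|$, with $R<\pi/2$ in the sphere. Its \emph{parameter} $\ell>0$ is half
the length of a chord of the outer circle that touches the inner circle:
\[
 \sk(R)^2=\sk(\ell)^2+\ck(\ell)^2\sk(r)^2 .
\]
In the plane the ring has area $\pi\ell^2$.

A \emph{cross} is a point of $M$ with a positively oriented orthonormal frame.
Its \emph{axes} are the two geodesics tangent to the frame. A cross determines
coordinates $X$ and $z$ in which its point is $z=0$ and its frame points along
the positive real and imaginary axes. We say that a ring \emph{meets the cross
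at the angle} $\alpha$ if its center has the coordinates
\begin{equation}\label{eq:X}
\begin{gathered}
 X(r,\alpha)=\bigl(\sk(R)\cos\alpha,\ \sk(r)\sin\alpha,\ \ck(r)\Delta(\alpha)\bigr),\\
 \Delta(\alpha)=\sqrt{1-\kappa\sk(\ell)^2\cos^2\alpha}.
\end{gathered}
\end{equation}
The first two entries say that the second axis cuts the outer circle at the
angle $\alpha$, and that the first axis cuts the inner circle at the angle
$\frac\pi2-\alpha$. The third entry is the positive solution of the equation
of $M$. In the limit $\ell=0$ the condition describes a circle through the point
of the cross, with center in the direction $\alpha$.

Let $Q$ be a locally finite decomposition of a connected oriented surface
$\Sigma$, possibly with boundary, into embedded quadrilaterals. Its vertices are
colored so that each edge joins a white vertex to a black one. We write $W$ for
the set of white vertices, and $G$ and $G^*$ for the graphs formed by the white
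and the black diagonals. Both graphs are connected. A face is written as
$f=(i,b,j,b')$, in positive cyclic order and with $i,j$ white. Sums over
$j\sim i$ run over the faces containing~$i$.

A \emph{labelling} assigns a value $\alpha_{bi}\in\R/2\pi\Z$ to each edge, so
that on each face
\begin{equation}\label{eq:label}
 \alpha_{bj}=\alpha,\qquad \alpha_{bi}=\alpha',\qquad
 \alpha_{b'i}=\alpha+\varepsilon,\qquad \alpha_{b'j}=\alpha'+\varepsilon
\end{equation}
for some $\alpha<\alpha'<\alpha+\pi$ and $\varepsilon\in\{0,\pi\}$. Adding
$\pi$ to all labels at a black vertex has the same effect as turning its cross
by $\pi$. In computations on a single face we may therefore take
$\varepsilon=0$.

\begin{definition}[Ring patterns]\label{def:pattern}
A \emph{ring pattern} on a labelled quad-graph consists of a ring with center
$v_i$ for each white vertex $i$ and a cross for each black vertex $b$, such that
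\begin{enumerate}
\item for each edge, the ring $i$ meets the cross $b$ at the angle $\alpha_{bi}$;
\item all rings have the same parameter $\ell$;
\item rings that are neighbors in $G$ have different centers.
\end{enumerate}
\end{definition}

Suppose that the labels at each interior black vertex are
$0,\frac\pi2,\pi,\frac{3\pi}2$. Then two outer circles touch along one axis, and
two inner circles touch along the other axis at the same point. For
$G\subset\Z^2$ these are the orthogonal ring patterns of~\cite{BHR,B}. As in
that case, condition~(2) is usually automatic.

\begin{lemma}\label{lem:ivory}
For two rings with parameters $\ell_i,\ell_j$, the equality
\[
 d\bigl(X(r_i,\alpha'),X(r_j,\alpha)\bigr)=d\bigl(X(r_i,\alpha),X(r_j,\alpha')\bigr)
\]
holds if and only if $\ell_i=\ell_j$ or $\cos^2\alpha=\cos^2\alpha'$.
\end{lemma}

\begin{proof}
The term $X_1X_1'+X_2X_2'$ is the same for both pairs. For $\kappa\neq0$ the
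equality thus reads
$\Delta_i(\alpha')\Delta_j(\alpha)=\Delta_i(\alpha)\Delta_j(\alpha')$. After
squaring, this becomes
$(\sk(\ell_i)^2-\sk(\ell_j)^2)(\cos^2\alpha-\cos^2\alpha')=0$. For $\kappa=0$
the same condition follows from $X_1^2+X_2^2=r^2+\ell^2\cos^2\alpha$.
\end{proof}

For fixed $\ell$ the coordinate lines of \eqref{eq:X} are confocal conics, and
the case $\ell_i=\ell_j$ is Ivory's lemma; see~\cite{IT}.

\begin{remark}\label{rem:forced}
Consider any four labels on a face with $\alpha_{bi}-\alpha_{bj}$ and
$\alpha_{b'j}-\alpha_{b'i}$ in $(0,\pi)$. Suppose that the two crosses give the
same distance of the centers for an open set of radii $(r_i,r_j)$. Since
$\ell>0$, the functions $\ck(r)$, $\sk(R)$, $\sk(r)$ of $r$ are linearly
independent. Hence the product of the cosines of the two labels, and the product
of their sines, are the same at $b$ and at $b'$. So the two differences agree,
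and the two sums agree up to sign. The plus sign is \eqref{eq:label}. The minus
sign makes the crosses mirror images in the line $v_iv_j$. Apart from such
kites, which we do not consider, the rule \eqref{eq:label} is therefore forced.
\end{remark}

From now on $\ell$ is fixed. We introduce the variables
\[
 \rho=\frac1N\int_0^r\frac{dr}{\sk(R)},\qquad
 a=\frac1N\int_0^\alpha\frac{d\alpha}{\Delta(\alpha)},\qquad
 \text{where } N=\frac1\pi\int_0^\pi\frac{d\alpha}{\Delta(\alpha)}.
\]
The \emph{$\rho$-radius} ranges over an interval $(-L,L)$, and $L$ is finite for
$\kappa\neq0$. In the plane $L=\infty$, $a=\alpha$ and $r=\ell\sinh\rho$, as
in~\cite{BHR}. For $\kappa\ne0$, $\rho$ is an affine function of the elliptic
variable of~\cite{B}.

The map $\alpha\mapsto a$ is increasing and odd, commutes with the shift by
$\pi$, and fixes $\frac\pi2\Z$. So the labels $a_{bi}$ also obey
\eqref{eq:label}, with numbers $a<a'<a+\pi$. We put
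\[
 \theta_f=a'-a,\qquad \theta_f^*=\pi-\theta_f,\qquad \sigma_f=a+a',\qquad
 \Omega_i=\sum_{j\sim i}\theta_f^*,
\]
and call $\theta_f\in(0,\pi)$ the \emph{intersection angle}. At an interior
black vertex the $\theta_f$ add up to a multiple of $2\pi$, and at an interior
white vertex $\Omega_i\in\pi\Z$.

Conversely, if $\Sigma$ is simply connected, all angles with these two
properties come from a labelling. Indeed, glue unit rhombi with the angle
$\theta_f$ at their black vertices. The resulting flat surface has a parallel
line field. Orient it near each $b$, and let $a_{bi}$ be the direction of the
edge from $b$ to $i$. For circle patterns this is the rhombic description
of~\cite{BMS}.

Let $P(\rho+\ii a)$ be the $z$-coordinate of $X(r,\alpha)$. With $t=e^{-4L}$
define
\begin{align*}
 \vartheta(u)&=\sinh\frac u2\prod_{n\ge1}(1-t^ne^u)(1-t^ne^{-u}),\\
 \eta(u)&=\prod_{n\ge1}(1+\kappa t^{n-1/2}e^u)(1+\kappa t^{n-1/2}e^{-u}).
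\end{align*}
For $|\Re u|<2L$ all factors of $\eta$ have positive real part, and we let
$\arg\eta$ be the sum of their principal arguments. Put
\[
 E(u)=\eta(u+\tfrac{\ii\pi}2)\,\eta(u-\tfrac{\ii\pi}2),\qquad \tau(u)=-2\arg E(u).
\]
The function $\tau$ is $\ii\pi$-periodic. It vanishes if $\rho=0$ or
$a\in\frac\pi2\Z$.

\begin{lemma}\label{lem:product}
The function $P$ is holomorphic in the strip $|\Re u|<L$. There is a constant
$A_0>0$ such that for all $u,v$ in this strip
\begin{equation}\label{eq:product}
 T(u,v):=\frac{P(u)-P(v)}{1+\kappa P(u)\overline{P(v)}}
 =A_0\,e^{\ii\tau(v)}\,
 \frac{\vartheta(u-v)\,\vartheta(u+v)}{\eta(u-\bar v)\,\eta(u+\bar v)}.
\end{equation}
\end{lemma}

\begin{proof}
For $\kappa=0$ we have $P(u)=\frac\ell2\cosh u$, $t=0$ and $A_0=\ell$. Let
$\kappa\neq0$, and abbreviate $s=\sk(r)$, $c=\ck(r)$, $\hat s=\sk(R)$. Then
\begin{gather*}
 \partial_\rho(s,c,\hat s)=N\bigl(c\hat s,\,-\kappa s\hat s,\,\ck(\ell)^2sc\bigr),\\
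 \partial_a(\alpha,\Delta)=N\bigl(\Delta,\,\kappa\sk(\ell)^2\sin\alpha\cos\alpha\bigr).
\end{gather*}
Differentiating $P=(\hat s\cos\alpha+\ii s\sin\alpha)/(1+c\Delta)$ gives
\[
 \partial_\rho P=-\ii\,\partial_aP=
 N\,\frac{s(\Delta+\ck(\ell)^2c)\cos\alpha+\ii\hat s(\Delta+c)\sin\alpha}{(1+c\Delta)^2}.
\]
So $P$ is holomorphic, and its zeros are the simple zeros
$\frac{\ii\pi}2+\ii\pi\Z$. By \eqref{eq:X},
\[
 P(-u)=P(u),\qquad P(\bar u)=\overline{P(u)},\qquad P(u+\ii\pi)=-P(u).
\]
Moreover $|P|^2=\kappa(1-X_3)/(1+X_3)\to1$ as $\rho\to\pm L$. By Schwarz
reflection $P$ extends to $\C$ with $P(u+2L)=1/P(u)$. It is thus an even
elliptic function of order two with periods $4L$ and $2\pi\ii$.

As a function of $u$, $T(u,v)$ is elliptic of order two. Its zeros are $\pm v$.
Its poles are $\pm\bar v+2L$ for $\kappa=-1$, and $\pm\bar v+2L+\ii\pi$ for
$\kappa=1$. The last quotient in \eqref{eq:product} has the same zeros and
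poles. It is $2\pi\ii$-periodic, and it is $4L$-periodic because
\[
 \vartheta(u+4L)=-e^{u+2L}\vartheta(u),\qquad \eta(u+4L)=\kappa e^{u+2L}\eta(u).
\]
Hence $T(u,v)$ equals this quotient times a factor $C(v)$. Taking $v=\ii\pi/2$
gives
\[
 P(u)=A_0\,\vartheta(u-\tfrac{\ii\pi}2)\,\vartheta(u+\tfrac{\ii\pi}2)/E(u),
\]
where $A_0>0$ since $P(0)>0$. Taking $u=\ii\pi/2$ then gives
$C(v)=A_0E(\bar v)/E(v)=A_0e^{\ii\tau(v)}$.
\end{proof}

The map $z\mapsto(z-P(v))/(1+\kappa z\overline{P(v)})$ is an isometry with
positive derivative at $P(v)$. So $\arg T(u,v)$ is the direction at $P(v)$ of
the geodesic to $P(u)$, and the length $d$ of this geodesic satisfies
$|T|=\sk(d/2)/\ck(d/2)$.

In the coordinate of the cross $b$, the centers of the face $f$ are $P(v)$ and
$P(u)$, with $v=\rho_i+\ii a'$ and $u=\rho_j+\ii a$. Writing $x=\rho_j-\rho_i$
and $y=\rho_i+\rho_j$, we obtain
\begin{equation}\label{eq:T}
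 T=A_0\,e^{\ii\tau(v)}\,
 \frac{\vartheta(x-\ii\theta_f)\,\vartheta(y+\ii\sigma_f)}
      {\eta(x+\ii\sigma_f)\,\eta(y-\ii\theta_f)}.
\end{equation}
The two centers coincide exactly if $y=0$ and $\sigma_f\in2\pi\Z$. We call
$\rho:W\to(-L,L)$ \emph{regular} if this happens on no face. Positive functions
are regular. For orthogonal labels, and for generic labels, every function is
regular.

For an edge $(b,i)$ put $\tau_{bi}=\tau(\rho_i+\ii a_{bi})$. The \emph{pointer}
$\nu_{bi}$ is the unit tangent vector at $v_i$ that has the argument
$a_{bi}+\tau_{bi}$ in the coordinate of the cross $b$. It does not change if the
cross is turned by $\pi$ and its labels are shifted by $\pi$. Finally, let
\[
 g_f(x)=\pi-2\arg\vartheta(x+\ii\theta_f),\qquad h_f(y)=2\arg\eta(y+\ii\theta_f),
\]
with the continuous branches that vanish at $0$.

\begin{lemma}\label{lem:angle}
On a face of a ring pattern, the oriented angle from $\nu_{bi}$ to $\nu_{b'i}$
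is congruent modulo $2\pi$ to
\begin{equation}\label{eq:phi}
 \varphi_{ij}=\theta_f^*+g_f(\rho_j-\rho_i)+h_f(\rho_i+\rho_j).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:T}, the angle from $\nu_{bi}$ to the geodesic $v_iv_j$ is
\[
 \arg\frac{\vartheta(x-\ii\theta_f)}{\eta(y-\ii\theta_f)}
 +\arg\frac{\vartheta(y+\ii\sigma_f)}{\eta(x+\ii\sigma_f)}-a'.
\]
For $\nu_{b'i}$ the roles of $a$ and $a'$ are exchanged. This changes the sign
of $\theta_f$ and preserves $\sigma_f$. The difference of the two angles is
$-2\arg\vartheta(x+\ii\theta_f)+2\arg\eta(y+\ii\theta_f)-\theta_f
=\varphi_{ij}-2\pi$.
\end{proof}

\begin{lemma}\label{lem:gh}
The functions $g_f$ and $h_f$ are odd, and $g_f'>0$. Moreover:
\begin{enumerate}
\item For $\kappa=0$ we have $h_f=0$ and
$g_f(x)=2\arctan(\cot\frac{\theta_f}2\tanh\frac x2)$.
\item For $\kappa\ne0$ we have $\kappa h_f'>0$, and $g_f'$ is strictly
decreasing on $[0,2L]$.
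\item For $\kappa=-1$ we have
$\varphi_{ij}=g_f(\rho_j-\rho_i)+g_f(2L-\rho_i-\rho_j)$. This function decreases
from $2\theta_f^*$ to $0$ as $\rho_i$ runs from $-L$ to $L$.
\item In all three geometries
\[
 w_f:=\frac{\partial\varphi_{ij}}{\partial\rho_j}
 =g_f'(\rho_j-\rho_i)+h_f'(\rho_i+\rho_j)>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_\theta(x)=\sin\theta/(\cosh x-\cos\theta)$. This function is positive and
even, and its integral over $\R$ is $2(\pi-\theta)$. For $\kappa=0$ we have
$g_f'=k_{\theta_f}$, which gives~(1). For $\kappa\neq0$, logarithmic
differentiation of the products gives
\begin{gather*}
 g_f'(x)=\sum_{n\in\Z}k_{\theta_f}(x+4nL),\\
 h_f'(y)=\begin{cases}
 -g_f'(y+2L),&\kappa=-1,\\
 \sum_{n\in\Z}k_{\theta_f^*}(y+2L+4nL),&\kappa=1.
 \end{cases}
\end{gather*}
In particular $g_f(2L)=\theta_f^*$ and $g_f(4L-x)=2\theta_f^*-g_f(x)$. This
implies~(3).

The function $g_f'$ is even and elliptic of order two, with poles
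$\pm\ii\theta_f$. Hence it is injective on $[0,2L]$. The Fourier transform of
$k_\theta$ is $2\pi\sinh((\pi-\theta)\xi)/\sinh(\pi\xi)>0$. So $g_f'$ has
positive Fourier coefficients and is maximal at $0$, which completes~(2).

Claim~(4) is clear for $\kappa\ge0$. For $\kappa=-1$ we have
$w_f=g_f'(|x|)-g_f'(2L-|y|)$, and $|x|+|y|=2\max(|\rho_i|,|\rho_j|)<2L$.
\end{proof}

We define the \emph{total angle} at a white vertex by
\[
 \Phi_i=\sum_{j\sim i}\varphi_{ij}.
\]
If $\rho_i>0$, then $\arg P(\rho_i+\ii a)-a-\tau(\rho_i+\ii a)$ has a
$\pi$-periodic branch in $a$ that vanishes on $\frac\pi2\Z$. The angle at $v_i$
of the quadrilateral $(v_i,b,v_j,b')$ differs from $\varphi_{ij}$ by the values
of this function on the two edges, and these cancel in the sum around~$i$. So
$\Phi_i$ is the cone angle of a positively oriented interior ring. For
orthogonal labels the angle of the quadrilateral is $\varphi_{ij}$ if
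$\rho_i>0$, and $\varphi_{ij}-\pi$ if $\rho_i<0$.

\begin{theorem}[Ring patterns]\label{thm:main}
Let $Q$ be a labelled quad-graph on a simply connected surface, and fix $\kappa$
and $\ell$. A ring pattern on $Q$ is determined by its $\rho$-radii up to an
orientation preserving isometry.

A function $\rho:W\to(-L,L)$ gives the $\rho$-radii of a ring pattern if and
only if it is regular and
\begin{equation}\label{eq:closure}
 \Phi_i=\sum_{j\sim i}\bigl(\theta_f^*+g_f(\rho_j-\rho_i)+h_f(\rho_i+\rho_j)\bigr)
 \in2\pi\Z
\end{equation}
at every interior white vertex. At a boundary white vertex, $\Phi_i$ is the
angle from the first pointer to the last one.

For $\kappa\le0$ we always have $0<\Phi_i<2\Omega_i$. In particular, at a vertex
with $\Omega_i=2\pi$ condition \eqref{eq:closure} then means $\Phi_i=2\pi$.
\end{theorem}

\begin{proof}
Regularity is condition~(3) of Definition~\ref{def:pattern}, so let $\rho$ be
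regular. For each black vertex take a copy $M_b$ of $M$ with its standard cross,
and mark the adjacent centers $P(\rho_i+\ii a_{bi})$ in it. For a face
$(i,b,j,b')$, the centers of $i$ and $j$ have the same distance in $M_b$ and in
$M_{b'}$, by Lemma~\ref{lem:ivory}. They are distinct. In the sphere they are
not antipodal, since both have $X_3>0$. So exactly one orientation preserving
isometry $M_{b'}\to M_b$ matches them.

A ring pattern with radii $\rho$ is the same as a family of orientation
preserving isometries $M_b\to M$ compatible with these transition maps. Since
$G^*$ is connected, one member determines the family. This proves uniqueness.

The family exists if and only if the transition maps compose to the identity
along every closed path in $G^*$. The surface retracts onto the union of $G^*$
and the discs that it bounds around the interior white vertices. As $\Sigma$ is
simply connected, it suffices to consider the boundary of such a disc. There the
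composition fixes the center of the ring $i$. By Lemma~\ref{lem:angle}, whose
proof involves one face only, it is a rotation through $\pm\Phi_i$. This gives
\eqref{eq:closure}.

The claim about boundary vertices also follows from Lemma~\ref{lem:angle}. The
bounds for $\kappa\le0$ follow from Lemma~\ref{lem:gh}(1) and~(3).
\end{proof}

For $\kappa=0$ and $\theta_f=\pi/2$ we have
$\varphi_{ij}=\pi-2\arctan e^{\rho_i-\rho_j}$, and we recover
\cite[Thm.~2.4]{BHR}. Equation \eqref{eq:closure} involves the labels only
through their differences. This gives a deformation that is not visible within
the class of orthogonal patterns.

\begin{corollary}
Let $\rho$ satisfy \eqref{eq:closure}, and add a constant $\omega$ to all labels
$a_{bi}$. For every $\omega$ for which $\rho$ is regular, there is a ring
pattern with the new labels and with the same radii and intersection angles.
\end{corollary}

\section{Relation to circle patterns and to the Q4 equation}
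\label{sec:relation}

In the plane $\varphi_{ij}$ is the angle of the kite formed by two circles with
radii $e^{\rho_i},e^{\rho_j}$, whose radii enclose the angle $\theta_f$ at the
intersection points. So \eqref{eq:closure} is the circle pattern equation
of~\cite{BS}. The relation can be made explicit.

\begin{proposition}
For a planar ring pattern on a simply connected surface, the centers and the
points of the crosses are given by $\frac\ell2(Z^++Z^-)$. Here $Z^+$ is a circle
pattern with radii $e^{\rho_i}$ and angles $\theta_f$, and $Z^-$ is the mirror
image of a circle pattern with radii $e^{-\rho_i}$ and the same angles. The
pattern with radii $\rho+\delta$, if these are regular, is given by
$\frac\ell2(e^\delta Z^++e^{-\delta}Z^-)$.
\end{proposition}

\begin{proof}
Identify $M$ with $\C$ by $X_1+\ii X_2$, and let $\zeta_b$ be the first frame
vector of the cross~$b$. The vector from $b$ to $v_i$ is
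$\ell\zeta_b\cosh(\rho_i+\ii a_{bi})$, and the pointer is
$\zeta_be^{\ii a_{bi}}$. The angles $\varphi_{ij}$ do not change under
$\rho\mapsto\rho+\delta$, so we may keep the $\zeta_b$. Thus the form
$\zeta_b\cosh(\rho_i+\delta+\ii a_{bi})$ on the edges of $Q$ is closed for all
but countably many $\delta$. Hence both forms
$\zeta_be^{\pm(\rho_i+\ii a_{bi})}$ are closed, and $Z^\pm$ are their
primitives.
\end{proof}

For example, give the horizontal edges of $G=\Z^2$ any angle $\theta$, and the
vertical edges the angle $\pi-\theta$. Since $g_f$ is odd, the Doyle and Erf
radii $\rho_{m,n}=c_1m+c_2n$ and $\rho_{m,n}=c\,mn$ of \cite{Sch,BHR} solve
\eqref{eq:closure} for every $\theta$. Linear functions also solve it on the
triangular lattice, when the three edge directions carry angles with sum $2\pi$.

Now let $\kappa\ne0$. Put $U=L-\rho$ in the hyperbolic plane, and
$U=L-\rho+\ii\pi/2$ in the sphere. The product formulas show that
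$e^{u/2}\eta(u)$ is proportional to $\vartheta(u+2L)$ in the first case, and to
$\vartheta(u+2L+\ii\pi)$ in the second. Therefore \eqref{eq:closure} is
equivalent to
\[
 \prod_{j\sim i}e^{\ii\varphi_{ij}}=\prod_{j\sim i}
 \frac{\vartheta(U_i-U_j-\ii\theta_f)\,\vartheta(U_i+U_j-\ii\theta_f)}
      {\vartheta(U_i-U_j+\ii\theta_f)\,\vartheta(U_i+U_j+\ii\theta_f)}=1 .
\]
The factors are the legs of the three-leg form of Q4 \cite{AS} for the lattice
$4L\Z+2\pi\ii\Z$, written with $\vartheta$ in place of the Weierstrass sigma
function. The case treated in~\cite{B} is the one where every $\ii\theta_f$ is
a quarter period.

\section{Ring patterns as discrete harmonic maps}
\label{sec:harmonic}

For a face $f$ let $d_f$ be the distance between $v_i$ and $v_j$. Let $e_{ij}$
be the unit vector at $v_i$ pointing to $v_j$.

\begin{theorem}\label{thm:harmonic}
At every interior white vertex of a ring pattern,
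\begin{equation}\label{eq:harmonic}
 \sum_{j\sim i}w_f\sk(d_f)\,e_{ij}=0,
 \qquad
 \sum_{j\sim i}w_f\ck(d_f)=-\frac{\partial\Phi_i}{\partial\rho_i}.
\end{equation}
\end{theorem}

The first identity says that the centers are a critical point of the Dirichlet
energy $\sum_fw_f\sk(d_f/2)^2$, with the positive weights $w_f$ held fixed.

\begin{proof}
Let $Y_{bi}$ be the tangent vector at $v_i$ given by
$\partial_\rho P(\rho_i+\ii a_{bi})$ in the coordinate of the cross $b$. Let $J$
be the rotation by $\pi/2$. Since $P$ is holomorphic, $JY_{bi}$ is the derivative
with respect to the label.

By Lemma~\ref{lem:ivory}, the crosses $b$ and $b'$ give the same function
$d_f(\rho_i,\rho_j,a,a')$. The first variation of the distance yields
\begin{gather*}
 \langle Y_{bi},e_{ij}\rangle=-\partial_{\rho_i}d_f=\langle Y_{b'i},e_{ij}\rangle,\\
 \langle JY_{bi},e_{ij}\rangle=-\partial_{a'}d_f,\qquad
 \langle JY_{b'i},e_{ij}\rangle=-\partial_{a}d_f .
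\end{gather*}
Hence $J(Y_{b'i}-Y_{bi})=2(\partial_\theta d_f)\,e_{ij}$, where the derivative
is taken at fixed $\sigma_f$. From $|T|=\sk(d_f/2)/\ck(d_f/2)$ we get
$\partial_\theta d_f=\sk(d_f)\,\partial_\theta\log|T|$. By \eqref{eq:T} and the
Cauchy--Riemann equations,
\[
 2\partial_\theta\log|T|
 =-2\partial_x\arg\vartheta(x+\ii\theta_f)+2\partial_y\arg\eta(y+\ii\theta_f)=w_f .
\]
Thus
\begin{equation}\label{eq:Y}
 J(Y_{b'i}-Y_{bi})=w_f\sk(d_f)\,e_{ij}.
\end{equation}
The sum around $i$ telescopes, which gives the first identity.

Now vary $\rho_i$ in the coordinate of the cross $b$, keeping $\rho_j$ fixed.
Relative to parallel transport, $e_{ij}$ turns with the angular velocity
$-\langle Y_{bi},Je_{ij}\rangle\ck(d_f)/\sk(d_f)$. The pointer turns with an
angular velocity $\mu_{bi}$ that depends only on the edge $(b,i)$. Do the same
for $b'$ and subtract. By \eqref{eq:Y},
\[
 \partial_{\rho_i}\varphi_{ij}
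 =\frac{\ck(d_f)}{\sk(d_f)}\langle Y_{b'i}-Y_{bi},Je_{ij}\rangle+\mu_{b'i}-\mu_{bi}
 =-w_f\ck(d_f)+\mu_{b'i}-\mu_{bi}.
\]
Summing around $i$ gives the second identity.
\end{proof}

\section{Variational description}
\label{sec:variational}

In this section $Q$ is finite. We split $W$ into two sets $W_D$ and $W_N$, where
$W_D$ may be empty. We prescribe $\rho_i\in(-L,L)$ on $W_D$ and the total angle
$\Phi_i=\hat\Phi_i$ on $W_N$. This covers Dirichlet, Neumann and mixed problems,
as well as closed surfaces. If $\hat\Phi_i=2\pi$ at all interior vertices, a
regular solution is a ring pattern on the universal cover of $\Sigma$.

Let $F_f$ and $H_f$ be the primitives of $g_f$ and $h_f$ that vanish at $0$, and
define
\[
 S(\rho)=\sum_f\bigl(F_f(\rho_i-\rho_j)-H_f(\rho_i+\rho_j)\bigr)
 +\sum_{i\in W_N}(\hat\Phi_i-\Omega_i)\rho_i .
\]
Up to normalization, this is the functional of \cite{BS} for $\kappa=0$, and
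that of \cite{B} for orthogonal labels. For $i\in W_N$ we have
$\partial S/\partial\rho_i=\hat\Phi_i-\Phi_i$, so the solutions are the critical
points. The Hessian is
\[
 D^2S=\sum_f\Bigl(g_f'(\rho_i-\rho_j)(d\rho_i-d\rho_j)^2
 -h_f'(\rho_i+\rho_j)(d\rho_i+d\rho_j)^2\Bigr).
\]
By Lemma~\ref{lem:gh} it is positive definite for $\kappa=-1$. For $\kappa=0$ it
is positive definite modulo constant variations.

\subsection{The plane and the hyperbolic plane}

For $A\subset W$ let $\partial A$ be the set of faces with exactly one white
vertex in $A$.

\begin{theorem}\label{thm:bvp}
\leavevmode
\begin{enumerate}
\item For $\kappa=-1$ a solution exists if and only if
$0<\hat\Phi_i<2\Omega_i$ for all $i\in W_N$. It is unique.
\item For $\kappa=0$ a solution exists if and only if
\begin{equation}\label{eq:cut}
 \Bigl|\sum_{i\in A}(\hat\Phi_i-\Omega_i)\Bigr|<\sum_{f\in\partial A}\theta_f^*
 \quad\text{for all nonempty } A\subset W_N,\ A\neq W,
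\end{equation}
and, in case $W_D=\emptyset$, also $\sum_i(\hat\Phi_i-\Omega_i)=0$. The solution
is unique, up to an additive constant if $W_D=\emptyset$.
\item Let $\kappa\le0$, let the prescribed radii be positive, and let
$\hat\Phi\le\Omega$ on $W_N$. Suppose that $W_D\ne\emptyset$, or that
$\kappa=-1$ and $\hat\Phi\not\equiv\Omega$. Then every solution is positive, and
hence regular.
\end{enumerate}
\end{theorem}

\begin{proof}
The uniqueness claims follow from convexity.

(1) The condition is necessary by Lemma~\ref{lem:gh}(3). Conversely, $S$ extends
smoothly to the cube $[-L,L]^{W_N}$ and has a minimum there. By the same lemma,
$\partial S/\partial\rho_i=\hat\Phi_i>0$ on the side $\rho_i=L$, and
$\partial S/\partial\rho_i=\hat\Phi_i-2\Omega_i<0$ on the side $\rho_i=-L$. So
the minimum is attained in the interior.

(2) Since $g_f$ is odd, $\sum_{i\in A}(\Phi_i-\Omega_i)$ is a sum of one value
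of $g_f$ for each $f\in\partial A$. Necessity follows from $|g_f|<\theta_f^*$.

For sufficiency, let $\xi$ equal $\rho$ on $W_N$ and $0$ on $W_D$. If
$W_D=\emptyset$, then $S$ is invariant under adding constants, and we normalize
$\rho$ to vanish at one vertex. As $F_f(x)-\theta_f^*|x|$ is bounded, $S(\rho)$
differs by a bounded amount from
\[
 S_\infty(\xi)=\sum_f\theta_f^*|\xi_i-\xi_j|+\sum_{i\in W_N}(\hat\Phi_i-\Omega_i)\xi_i .
\]
Decomposing $\xi$ into level sets gives
\[
 S_\infty(\xi)=\int_0^\infty\bigl(S_\infty(\mathbf 1_{\{\xi>\lambda\}})
 +S_\infty(-\mathbf 1_{\{\xi<-\lambda\}})\bigr)\,d\lambda .
\]
The level sets lie in $W_N$ and differ from $W$. By \eqref{eq:cut} we get
$S_\infty(\xi)\ge\epsilon\max|\xi_i|$ for some $\epsilon>0$. So $S$ attains its
minimum.

(3) Suppose that $\rho$ has a minimum $\rho_i\le0$. Then $i\in W_N$. By
Lemma~\ref{lem:gh}(4),
\[
 \varphi_{ij}\ge\theta_f^*+h_f(2\rho_i)\ge\theta_f^*,
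\]
and the first inequality is strict unless $\rho_j=\rho_i$. Since
$\Phi_i\le\Omega_i$, equality holds for all neighbors. As $G$ is connected,
$\rho$ is constant, $W_D=\emptyset$ and $\hat\Phi\equiv\Omega$. This contradicts
the assumptions.
\end{proof}

In particular, on a disc with $\Omega_i=2\pi$ at the interior white vertices,
every choice of positive boundary radii determines a unique ring pattern for
$\kappa\le0$. Part~(2) is the criterion of \cite{BS} for circle patterns, in a
form that allows Dirichlet data. The Neumann problem in \cite[Prop.~5.1]{BHR} is
stated with the equality condition alone; the inequalities \eqref{eq:cut} are
needed there as well. For orthogonal patterns on the square grid, the Dirichlet
and Neumann cases of~(1) go back to~\cite{B}, and the monotonicity used in~(3)
appears in~\cite{Bu}.

\subsection{Closed hyperbolic surfaces}

A labelled quad-graph on a closed surface is a tiling of a half-translation
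surface by rhombi. Under the angle conditions below, it defines a holomorphic
quadratic differential with zeros at white vertices. Branched covers of a torus
tiled by equilateral triangles give examples where $G$ is a triangulation. In
the smooth theory such a differential is the Hopf differential of a harmonic
diffeomorphism onto a unique marked hyperbolic surface~\cite{W}. The following
theorem is a discrete counterpart.

\begin{theorem}\label{thm:closed}
Let $Q$ be a labelled quad-graph on a closed surface $\Sigma$ of genus at least
two. Assume that the $\theta_f$ add up to $2\pi$ at each black vertex, and that
$\Omega_i\ge2\pi$ at each white vertex. For $\kappa=-1$ and every $\ell>0$ there
is exactly one function $\rho$ with $\Phi\equiv2\pi$, and it is positive.

The corresponding ring pattern on the universal cover is equivariant under a
discrete faithful representation of $\pi_1(\Sigma)$. It therefore descends to a
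closed hyperbolic surface. If $G$ is the edge graph of a simplicial
triangulation, the segments joining neighboring centers form an embedded
geodesic triangulation of that surface.
\end{theorem}

We use two known results. By Goldman's theorem~\cite{Go}, a representation
$\pi_1(\Sigma)\to\mathrm{PSL}_2(\R)$ with Euler number $\pm\chi(\Sigma)$ is
discrete and faithful. Up to sign, the Euler number is $1/2\pi$ times the
oriented area of an equivariant piecewise smooth map on a fundamental domain.

The second result is the embedding theorem of Colin de Verdi\`ere~\cite{CdV}, in
the form of \cite[Sect.~1.2]{LWZ}. Consider a geodesic map of the edge graph of
a simplicial triangulation of a closed hyperbolic surface, homotopic to the
inclusion. If the edge vectors at each vertex sum to zero with given positive
weights, then the map is an embedding.

\begin{proof}
Euler's formula gives $\sum_i(2\pi-\Omega_i)=2\pi\chi(\Sigma)<0$. So
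Theorem~\ref{thm:bvp}(1) and~(3) apply and give the first claim. By
Theorem~\ref{thm:main} there is a pattern on the universal cover. Since it is
unique, the deck transformations act on it by orientation preserving isometries.

Map each face to the two geodesic triangles $(v_i,b,v_j)$ and $(v_j,b',v_i)$,
and let $\mathcal A_f$ be the sum of their oriented areas. We claim that
\begin{equation}\label{eq:area}
 \kappa\mathcal A_f=2h_f(\rho_i+\rho_j)+\tau_{bi}-\tau_{bj}+\tau_{b'j}-\tau_{b'i}.
\end{equation}
A vector of argument $0$ in the coordinate of a cross is the parallel transport
of its first frame vector along the geodesic from $z=0$. At $v_i$, the angle
between the vectors transported from $b$ and from $b'$ is
$\varphi_{ij}+\theta_f+\tau_{bi}-\tau_{b'i}$, by Lemma~\ref{lem:angle}. At
$v_j$, the angle from $b'$ to $b$ is
$\varphi_{ji}+\theta_f+\tau_{b'j}-\tau_{bj}$. By Gauss--Bonnet their sum is
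$\kappa\mathcal A_f$ modulo $2\pi$. So \eqref{eq:area} holds modulo $2\pi$.

Each triangle can be computed in the coordinate of its own cross. Hence both
sides of \eqref{eq:area} are continuous in $(\rho_i,\rho_j)\in(-L,L)^2$, and the
congruence extends to non-regular pairs. Both sides vanish at $(0,0)$, where the
triangles lie on the first axes. This proves \eqref{eq:area}.

In the sum over all faces the terms $\tau$ cancel, and we obtain
\[
 -\sum_f\mathcal A_f=\sum_i(\Phi_i-\Omega_i)=2\pi\chi(\Sigma).
\]
By Goldman's theorem the representation is discrete and faithful. The induced
map from $\Sigma$ to the quotient surface is a homotopy equivalence, and so it is
homotopic to a homeomorphism. By Theorem~\ref{thm:harmonic}, the edge vectors
$d_fe_{ij}$ sum to zero with the positive weights $w_f\sinh(d_f)/d_f$. The
embedding theorem gives the last claim.
\end{proof}

\subsection{The sphere}

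For $\kappa=1$ the functional is indefinite. Xiong and Xu~\cite{XX} ask whether
spherical orthogonal ring patterns on closed surfaces are nevertheless
determined by their cone angles. They are not.

\begin{theorem}
Let $\kappa=1$ and $0<\ell<\pi/2$. For every sufficiently large odd $n$, the
square grid on the torus $\Z^2/n\Z^2$ with orthogonal labels carries two
different positive functions $\rho$ with the same cone angles $\Phi_i$ at all
vertices.
\end{theorem}

\begin{proof}
All $\theta_f$ equal $\pi/2$, and we omit the index $f$. Let $V$ be the space of
functions on the torus that depend only on the first coordinate $m$ and are even
in it. The map $\rho\mapsto\Phi$ sends the open convex set $V\cap(0,L)^W$ into
$V$. At the constant function $\rho\equiv x$ its derivative has the eigenbasis
$\cos(2\pi km/n)$, $0\le k\le\frac{n-1}2$, with eigenvalues
\[
 4\bigl(h'(2x)(1+\beta_k)-g'(0)(1-\beta_k)\bigr),\qquad
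 \beta_k=\cos^2\frac{\pi k}n .
\]
For $\theta=\pi/2$ the series in the proof of Lemma~\ref{lem:gh} give
$h'(2x)=g'(2L-2x)$. So $h'(2x)/g'(0)$ increases strictly from a number
$\gamma<1$ to $1$ as $x$ runs through $(0,L)$.

The numbers $(1-\beta_k)/(1+\beta_k)$ are distinct. For large $n$, the one with
$k=\frac{n-1}2$ lies in $(\gamma,1)$. Hence at some $x\in(0,L)$ exactly one
eigenvalue vanishes, and it changes sign there. The Jacobian determinant
therefore takes both signs. An injective continuous map on a connected open
subset of $V$ has constant local degree, so $\rho\mapsto\Phi$ is not injective.
\end{proof}

Local rigidity does hold in a hemisphere. The argument is a discrete form of the
classical proof of stability from a positive Jacobi field.

\begin{proposition}
Let $\Sigma$ be a disc, and consider a spherical ring pattern whose centers lie
in an open hemisphere. Then $D^2S$ is positive definite on variations that
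vanish on the boundary. Consequently, all sufficiently close boundary radii are
realized by a nearby ring pattern, which is locally unique up to isometry.
\end{proposition}

\begin{proof}
Choose $p\in\R^3$ such that $y_i=\langle v_i,p\rangle>0$ for all $i$. Since
$v_j=\cos(d_f)\,v_i+\sin(d_f)\,e_{ij}$, the identities \eqref{eq:harmonic} give
\[
 \sum_{j\sim i}w_fy_j=-\frac{\partial\Phi_i}{\partial\rho_i}\,y_i
\]
at interior vertices. For $\xi$ vanishing on the boundary it follows that
\[
 D^2S(\xi)=-\sum_i\frac{\partial\Phi_i}{\partial\rho_i}\xi_i^2-2\sum_fw_f\xi_i\xi_j
 =\sum_fw_fy_iy_j\Bigl(\frac{\xi_i}{y_i}-\frac{\xi_j}{y_j}\Bigr)^2 .
\]
This is positive unless $\xi=0$. The last claim follows from the implicit
function theorem and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
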